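\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\sig}{\sigma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of infinite concentration for supercritical elliptic equations with exponential growth in a disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naimen proved that blow-up solutions of $-\Delta u=\la h(u)e^{u^p}$ in a disc carry an infinite sequence of Liouville bubbles when $p>2$, and he determined the profile, energy and location of each one. We give a short proof of this result under the same hypotheses. We use the enclosed energy, instead of the radius, as the independent variable. The normalized solutions are then monotone functions, and three exact identities force their limit to be an explicit step function. Its steps are the bubbles, and its jumps give the recurrence formulas. No pointwise estimate between consecutive bubbles is needed.
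\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the blow-up of solutions to
\begin{equation}\label{p0}
\begin{cases}
-\Delta u=\la h(u)e^{u^p},\quad u>0&\text{in }D,\\
u=0&\text{on }\partial D,
\end{cases}
\end{equation}
where $D\subset\mathbb R^2$ is the unit disc, $\la,p>0$, and $h$ is of lower order than the exponential factor.

The exponent $p=2$ is critical for the Trudinger--Moser inequality. In that case Druet \cite{D} showed that a blow-up sequence of bounded energy carries finitely many bubbles, each modelled on a regular solution of the Liouville equation $-\Delta z=e^z$. For $h(t)=t$ in the disc there is only one bubble, by Malchiodi--Martinazzi \cite{MM}.

The study of $p>2$ goes back to Atkinson--Peletier \cite{AP} and McLeod--McLeod \cite{Mc}. The latter authors described heuristically a ``bouncing'' of large solutions and found recurrence formulas for it (we rely here on the account in \cite{N1}). Naimen \cite{N1} then proved that every blow-up sequence has infinitely many bubbles, governed by those formulas, and that all but the first have singular profiles. In \cite{N2,N3} he treated more general nonlinearities, again by scaling and pointwise estimates. See also Kumagai \cite{K} for turning points of the bifurcation diagram, and del Pino--Guerra--Musso \cite{DGM} for the construction of bubble towers with $p$ close to $2$.

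Most of the work in \cite{N1} goes into the passage from one bubble to the next. There one carries a pointwise bound through the intervening annulus, shows that the annulus holds no energy, shows that some energy remains outside it, extracts a new bubble, and finally identifies its parameters. Our purpose is to replace these steps by a single compactness argument for monotone functions.

\subsection{Concentration estimates}
Put $f(t)=h(t)e^{t^p}$. The hypotheses are those of \cite{N1} and are in force throughout.
\begin{enumerate}
\item[(H0)] $h\in C^1([0,\infty))$, $h\ge0$, and $h>0$ on $[t_0,\infty)$ for some $t_0>0$.
\item[(H1)] $h'(t)/(t^{p-1}h(t))\to0$ as $t\to\infty$.
\end{enumerate}
Solutions of \eqref{p0} are radial by \cite{GNN}. We therefore fix any sequence $(\la_n,\mu_n,u_n)$ with $\mu_n\to\infty$ and
\begin{equation}\label{q}
\begin{cases}
-u_n''-\frac1ru_n'=\la_nf(u_n),\quad u_n>0\quad\text{in }(0,1),\\
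u_n(0)=\mu_n,\quad u_n'(0)=0=u_n(1).
\end{cases}
\end{equation}
All objects below are defined for large $n$, and limits are taken as $n\to\infty$ unless stated otherwise. Set
\[
E_n(r)=p\mu_n^{p-1}\int_0^r\la_nf(u_n)s\,ds,\qquad
\phi_n(r)=p\la_nr^2u_n(r)^{p-1}f(u_n(r)).
\]
We call $E_n$ the energy. Once a height $\mu_{k,n}$ has been specified, we define $\ga_{k,n}>0$ and $z_{k,n}$ by
\begin{equation}\label{scale}
\begin{split}
&p\la_n\mu_{k,n}^{p-1}f(\mu_{k,n})\ga_{k,n}^2=1,\\
&z_{k,n}(r)=p\mu_{k,n}^{p-1}\bigl(u_n(\ga_{k,n}r)-\mu_{k,n}\bigr).
\end{split}
\end{equation}
The first bubble has height $\mu_{0,n}=\mu_n$ and profile
\[
z_0(r)=\log\frac{64}{(8+r^2)^2}.
\]

\begin{theorem}\label{thm1}
Let $p>0$ and $r_{0,n}=2\sqrt2\,\ga_{0,n}$. Then $\ga_{0,n}\to0$, $u_n(r_{0,n})/\mu_n\to1$ and $\phi_n(r_{0,n})\to2$. Moreover, there are radii $\rho_{0,n}\to0$ such that $\rho_{0,n}/\ga_{0,n}\to\infty$ and
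\[
\frac{u_n(\rho_{0,n})}{\mu_n}\to1,\qquad
\|z_{0,n}-z_0\|_{C^1([0,\rho_{0,n}/\ga_{0,n}])}\to0,\qquad E_n(\rho_{0,n})\to4.
\]
\end{theorem}

Now let $p>2$. Starting from $a_0=2$ and $\delta_0=1$, define $\delta_{k+1}\in(0,\delta_k)$ and $a_{k+1}\in(0,2)$ by
\begin{gather}
\frac{2p}{2+a_k}\Bigl(1-\frac{\delta_{k+1}}{\delta_k}\Bigr)=1-\Bigl(\frac{\delta_{k+1}}{\delta_k}\Bigr)^p,\label{rec1}\\
a_{k+1}=2-\Bigl(\frac{\delta_{k+1}}{\delta_k}\Bigr)^{p-1}(2+a_k).\label{rec2}
\end{gather}
Lemma \ref{lem:seq} shows that this is possible in exactly one way. For $k\ge1$ put
\[
z_k(r)=\log\frac{2a_k^2b_k}{r^{2-a_k}(1+b_kr^{a_k})^2},\qquad b_k=(\sqrt2/a_k)^{a_k}.
\]
Direct differentiation gives
\begin{equation}\label{flux}
-rz_k'(r)=2-a_k+\frac{2a_kb_kr^{a_k}}{1+b_kr^{a_k}},\qquad -z_k''-\frac1rz_k'=e^{z_k}.
\end{equation}
In particular $\int_0^\infty e^{z_k}r\,dr=2a_k$. At $r=a_k/\sqrt2$ we have $z_k=0$ and $-rz_k'=2$. The main theorem is the following.

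\begin{theorem}\label{thm2}
Let $p>2$, and let $(\rho_{0,n})$ be any sequence as in Theorem \ref{thm1}. For every $k\ge1$ there are radii $\bar\rho_{k,n}<r_{k,n}<\rho_{k,n}$ in $(0,1)$ with the following properties.
\begin{enumerate}
\item[(i)] $u_n/\mu_n\to\delta_k$ uniformly on $[\bar\rho_{k,n},\rho_{k,n}]$, $\phi_n(r_{k,n})\to a_k^2/2$, and
\[
\rho_{k-1,n}/\bar\rho_{k,n}\to0,\qquad \bar\rho_{k,n}/r_{k,n}\to0,\qquad r_{k,n}/\rho_{k,n}\to0.
\]
\item[(ii)] With $\mu_{k,n}=u_n(r_{k,n})$ in \eqref{scale}, we have $\ga_{k,n}\to0$ and
\[
\|z_{k,n}-z_k\|_{C^2([\bar\rho_{k,n}/\ga_{k,n},\,\rho_{k,n}/\ga_{k,n}])}\to0.
\]
\item[(iii)] The energies satisfy
\begin{gather}
E_n(\bar\rho_{k,n})-E_n(\rho_{k-1,n})\to0,\qquad
E_n(\rho_{k,n})-E_n(\bar\rho_{k,n})\to\frac{2a_k}{\delta_k^{p-1}},\label{en1}\\
\begin{split}
&p\int_{\rho_{k-1,n}}^{\bar\rho_{k,n}}\la_nu_n^{p-1}f(u_n)r\,dr\to0,\\
&p\int_{\bar\rho_{k,n}}^{\rho_{k,n}}\la_nu_n^{p-1}f(u_n)r\,dr\to2a_k.
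\end{split}\label{en2}
\end{gather}
\end{enumerate}
\end{theorem}

The locations of the bubbles and the divergence of the energy follow from it.

\begin{theorem}\label{thm3}
Let $p>2$. If $r_n\in(0,1)$ and $u_n(r_n)/\mu_n\to0$, then
\begin{equation}\label{div}
p\int_0^{r_n}\la_nu_n^{p-1}f(u_n)r\,dr\to\infty,\qquad E_n(r_n)\to\infty.
\end{equation}
Furthermore,
\begin{equation}\label{loc}
\frac{\log(1/\la_n)}{\mu_n^p}\to0,\qquad \frac{\log(1/r_{k,n})}{\mu_n^p}\to\frac{\delta_k^p}2\quad(k\ge0),
\end{equation}
and $p\mu_n^{p-1}u_n(r)\to\infty$ for every $r\in[0,1)$.
\end{theorem}

These are Theorems 1.1, 1.4 and 1.5 of \cite{N1}. They are stated there along subsequences, and we obtain them for the whole sequence. We do not revisit the further results of \cite{N1} on $p\le2$, on intersection numbers and bifurcation, or on limits in $p$.

\subsection{Idea and organization}
We regard the normalized height $u_n/\mu_n$ as a function $v_n$ of $x=E_n(r)$. In this variable a bubble fills an interval of fixed length, while an annulus without energy shrinks to a point. Since $v_n$ is monotone, it has a pointwise limit $v$ along a subsequence, and we do not have to find the bubbles beforehand. The equation passes to the limit as two rules.
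\begin{itemize}
\item The function $P(x)=\int_0^x(2-yv(y)^{p-1})\,dy$ is nonnegative, and $v$ is constant on intervals where $P>0$.
\item When $v$ jumps at $x$, the jump of $v^p$ is $2p/x$ times the jump of $v$.
\end{itemize}
The first rule gives the length of each step and forces a jump at its end. The second gives the size of that jump. Together they determine $v$. The profiles $z_k$ then come from continuous dependence for an ordinary differential equation.

Several ingredients are borrowed. The functions $E_n$ and $\phi_n$ and the scaling \eqref{scale} come from \cite{N1}, which follows \cite{D}. Our identity \eqref{I} is a form of the formula for $\phi_n'$ in \cite[Lemma 2.6]{N1}. The jump rule expresses the balance between neighbouring bubbles found in \cite{Mc,N1}. Enclosed mass is a classical independent variable in the theory of stellar structure \cite{KW}. What we add is the passage to the limit in this variable. No result of these works is used in the proofs.

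Section \ref{sec:pre} collects elementary facts and the three identities. Section \ref{sec:first} treats the first bubble, and Section \ref{sec:inf} proves Theorems \ref{thm2} and \ref{thm3}. Section \ref{sec:osc} records the resulting oscillation of the graph of $u_n$.

\section{Preliminaries and key tools}\label{sec:pre}
\subsection{The nonlinearity}
Theorems \ref{thm1} and \ref{thm2} only involve radii where $u_n$ is large, so we may change $f$ below $t_0$. Choose a positive $\tilde f\in C^1(\mathbb R)$ that is constant on $(-\infty,0]$ and equals $f$ on $[t_0,\infty)$. Let $\tau_n\in(0,1)$ be the first radius at which $u_n=t_0$. Continue $u_n|_{[0,\tau_n]}$ as a solution $\tilde u_n$ of the differential equation in \eqref{q} with $\tilde f$ in place of $f$. This solution decreases, so $\tilde f(\tilde u_n)$ stays between two positive constants depending on $n$. Hence $\tilde u_n$ exists on $[0,\infty)$.

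The functions $u_n$ and $\tilde u_n$ agree on $[0,\tau_n]$, and both are at most $t_0$ beyond $\tau_n$. In particular,
\begin{equation}\label{inside}
\tilde u_n(r)>t_0\quad\Longrightarrow\quad r<1\ \text{ and }\ \tilde u_n=u_n\text{ on }[0,r].
\end{equation}
It therefore suffices to prove the two theorems for $\tilde f$ and $\tilde u_n$. \emph{Until the end of the proof of Theorem \ref{thm2} we work with these functions and omit the tildes.} We write $t_+=\max\{t,0\}$.

\begin{lemma}\label{lem:f}
\begin{enumerate}
\item[(i)] Let $F_m(z)=f\bigl(m+z/(pm^{p-1})\bigr)/f(m)$. Then $F_m(z)\to e^z$ locally uniformly on $\mathbb R$ as $m\to\infty$.
\item[(ii)] Let $p>2$. Uniformly for $t\le1$,
\[
q_n(t):=\frac{f'(\mu_nt)}{p\mu_n^{p-1}f(\mu_nt)}\to t_+^{p-1},\qquad \frac{\log f(\mu_nt)}{\mu_n^p}\to t_+^p.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By (H1), $f'(t)/f(t)=(1+o(1))pt^{p-1}$ as $t\to\infty$. Hence $(\log F_m)'\to1$ locally uniformly. Since $F_m(0)=1$, this gives (i).

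For (ii), given $\e>0$ there is $C_\e$ such that
\[
|f'(t)/f(t)-pt_+^{p-1}|\le\e t_+^{p-1}+C_\e\qquad(t\in\mathbb R).
\]
This gives the first limit. The second follows by integrating over $[0,t]$ when $0\le t\le1$, and from $f(\mu_nt)=f(0)$ when $t<0$.
\end{proof}

\subsection{Key tools}
Integrating the equation gives $-p\mu_n^{p-1}ru_n'(r)=E_n(r)$, and hence
\begin{equation}\label{green}
p\mu_n^{p-1}\bigl(u_n(r)-u_n(r')\bigr)=\int_r^{r'}E_n(s)\frac{ds}s .
\end{equation}
For any choice of the height $\mu_{k,n}$, the scaling \eqref{scale} gives
\begin{equation}\label{scaled}
\begin{split}
&-z_{k,n}''-\frac1rz_{k,n}'=F_{\mu_{k,n}}(z_{k,n}),\\
&-rz_{k,n}'(r)=\Bigl(\frac{\mu_{k,n}}{\mu_n}\Bigr)^{p-1}E_n(\ga_{k,n}r).
\end{split}
\end{equation}

Since $f(u_n)$ is bounded below by a positive constant for each $n$, the function $E_n$ is an increasing diffeomorphism of $(0,\infty)$ onto itself. Let $\sig_n$ be its inverse, and for $x>0$ put
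\[
v_n(x)=\frac{u_n(\sig_n(x))}{\mu_n},\qquad P_n(x)=p\la_n\mu_n^{p-1}\sig_n(x)^2f(\mu_nv_n(x))>0.
\]
The function $v_n$ decreases from $v_n(0+)=1$.

\begin{lemma}\label{lem:id}
For all $x>0$,
\begin{gather}
P_n(x)=\int_0^x\bigl(2-y\,q_n(v_n(y))\bigr)\,dy,\label{I}\\
-p\mu_n^p\,v_n'(x)=x\,(\log\sig_n)'(x)=\frac{x}{P_n(x)},\label{II}\\
\la_n\sig_n(x)^2=\frac2{p\mu_n^{p-1}}\int_0^x\frac{dy}{f(\mu_nv_n(y))}.\label{III}
\end{gather}
\end{lemma}
\begin{proof}
We have $P_n=\sig_nE_n'(\sig_n)$, so $(\log\sig_n)'=1/P_n$. Together with $-p\mu_n^{p-1}\sig_nu_n'(\sig_n)=x$, this gives \eqref{II}. Consequently
\[
\frac{P_n'}{P_n}=\frac2{P_n}+p\mu_n^pq_n(v_n)v_n'=\frac{2-xq_n(v_n)}{P_n}
\]
and
\[
(\la_n\sig_n^2)'=\frac{2\la_n\sig_n^2}{P_n}=\frac2{p\mu_n^{p-1}f(\mu_nv_n)}.
\]
Integrate both relations from $0$, where $P_n$ and $\sig_n$ vanish.
\end{proof}

\subsection{The numbers $a_k$ and $\delta_k$}
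Let $p>2$. The energy levels that separate the bubbles will be $x_0=0$, $x_1=4$, and in general
\begin{equation}\label{xk}
x_k=\frac{2-a_k}{\delta_k^{p-1}},\qquad\text{so that}\qquad x_{k+1}=\frac{2+a_k}{\delta_k^{p-1}}
\end{equation}
by \eqref{rec2}. In this notation \eqref{rec1} reads
\begin{equation}\label{chord}
\delta_k^p-\delta_{k+1}^p=\frac{2p}{x_{k+1}}(\delta_k-\delta_{k+1}).
\end{equation}

\begin{lemma}\label{lem:seq}
The numbers $a_k$ and $\delta_k$ are well defined, and
\[
a_k\ge\frac2{2k+1},\qquad \delta_k^{p-1}\le\frac1{2k+1}.
\]
In particular $\sum_ka_k=\infty$ and $\delta_k\to0$.
\end{lemma}
\begin{proof}
On $(0,1)$ the function $(1-d^p)/(1-d)$ increases strictly from $1$ to $p$ and exceeds $pd^{p-1}$. If $a_k\in(0,2]$, then $2p/(2+a_k)\in(1,p)$. So \eqref{rec1} has exactly one solution $d=\delta_{k+1}/\delta_k$ in $(0,1)$, and $d^{p-1}(2+a_k)<2$. Thus $a_{k+1}\in(0,2)$.

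Next, \eqref{chord} says that $\int_{\delta_{k+1}}^{\delta_k}(x_{k+1}t^{p-1}-2)\,dt=0$. Substituting $s=x_{k+1}t^{p-1}-2$ and writing $\theta=\frac{p-2}{p-1}\in(0,1)$, we get
\[
\int_0^{a_k}\frac{s\,ds}{(2+s)^\theta}=\int_0^{a_{k+1}}\frac{s\,ds}{(2-s)^\theta}.
\]
Hence $a_k^2(2+a_k)^{-\theta}\le a_{k+1}^2(2-a_{k+1})^{-\theta}$, and so
\[
\frac{a_k}{a_{k+1}}\le\Bigl(\frac{2+a_k}{2-a_{k+1}}\Bigr)^{\theta/2}\le\frac{2+a_k}{2-a_{k+1}}.
\]
This rearranges to $1/a_{k+1}\le1/a_k+1$, which proves the first bound. Inserting it in \eqref{rec2} gives $(\delta_{k+1}/\delta_k)^{p-1}\le(2k+1)/(2k+3)$, which proves the second.
\end{proof}

\section{The first bubble}\label{sec:first}
Here and in the next section we use the diagonal principle in the following form. If $A_n(R)\to0$ for every fixed $R>1$, then $A_n(R_n)\to0$ for some $R_n\to\infty$ with $R_n\le\mu_n$.

\begin{proof}[Proof of Theorem \ref{thm1}]
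The function $z_0$ solves $-z_0''-z_0'/r=e^{z_0}$ with $z_0(0)=z_0'(0)=0$. By \eqref{scaled}, the difference $w_n=z_{0,n}-z_0$ therefore satisfies
\[
w_n(r)=-\int_0^r\bigl(F_{\mu_n}(z_{0,n})-e^{z_0}\bigr)s\log\frac rs\,ds.
\]
Fix $R$. As long as $r\le R$ and $|w_n|\le1$ on $[0,r]$, Lemma \ref{lem:f}(i) gives $|w_n(r)|\le o(1)+C_R\int_0^r|w_n|\,ds$. By Gronwall's inequality, $|w_n|$ does not reach $1$ for large $n$, and $w_n\to0$ uniformly on $[0,R]$. Differentiating the integral formula shows that $w_n'\to0$ uniformly as well.

Choose $R_n\to\infty$ with $R_n\le\mu_n$ and $R_n\|w_n\|_{C^1([0,R_n^2])}\to0$, and set $\rho_{0,n}=\ga_{0,n}R_n$. On $[0,R_n^2]$ we have $z_{0,n}=O(\log\mu_n)$, so $u_n/\mu_n\to1$ uniformly on $[0,\ga_{0,n}R_n^2]$. By \eqref{inside}, $\ga_{0,n}R_n^2<1$. Thus $\ga_{0,n}\to0$ and $\rho_{0,n}\to0$. Finally, \eqref{scaled} and \eqref{scale} give
\[
E_n(\rho_{0,n})=-R_nz_0'(R_n)+o(1)\to4,\qquad \phi_n(r_{0,n})\to8e^{z_0(2\sqrt2)}=2.\qedhere
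\]
\end{proof}

\section{Infinitely many bubbles}\label{sec:inf}
From now on $p>2$.

\subsection{The limit step function}
\begin{proposition}\label{prop}
For every $k\ge0$ and $x\in(x_k,x_{k+1})$,
\[
v_n(x)\to\delta_k,\qquad P_n(x)\to\tfrac12\delta_k^{p-1}(x-x_k)(x_{k+1}-x).
\]
\end{proposition}
\begin{proof}
It is enough to show that every subsequence has a further subsequence with these limits. By Helly's theorem, a sequence of monotone functions with values in the compact interval $[-\infty,1]$ has a pointwise convergent subsequence. So we may assume that $v_n\to v$ pointwise, where $v:(0,\infty)\to[-\infty,1]$ is nonincreasing.

\medskip
\noindent\emph{Step 1: where $v$ is constant.} By \eqref{I}, Lemma \ref{lem:f}(ii) and dominated convergence,
\begin{equation}\label{P}
P_n(x)\to P(x):=\int_0^x\bigl(2-y\,v_+(y)^{p-1}\bigr)\,dy
\end{equation}
locally uniformly. In particular $P\ge0$. On an open interval where $P>0$, \eqref{II} shows that $v_n'\to0$ locally uniformly, so $v$ is constant there.

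For large $n$ we have $q_n\le2$ on $(-\infty,1]$, so $P_n(x)\ge2x-x^2\ge x$ on $(0,1]$. Then \eqref{II} gives $|v_n'|\le1/(p\mu_n^p)$ on $(0,1]$. Hence $v(0+)=1$.

\medskip
\noindent\emph{Step 2: how $v$ jumps.} By Lemma \ref{lem:f}(ii), the integrand in \eqref{III} equals $\exp\{-\mu_n^p(v_n(y)_+^p+o(1))\}$, uniformly in $y$. Since $v_n$ decreases, for $0<\eta<x$ the integral lies between
\[
\eta\exp\{-\mu_n^p(v_+(x-\eta)^p+o(1))\}\quad\text{and}\quad x\exp\{-\mu_n^p(v_+(x)^p+o(1))\}.
\]
Take logarithms, let $n\to\infty$, and then let $\eta\to0$. At every continuity point $x$ of $v$ we obtain
\begin{equation}\label{laplace}
\mu_n^{-p}\log\bigl(\la_n\sig_n(x)^2\bigr)\to-v_+(x)^p.
\end{equation}

Let $X>0$ with $v(X-)$ finite, and take continuity points $x<X<y$. By \eqref{II} and the mean value theorem for integrals,
\[
v_n(x)-v_n(y)=\frac{\xi_n}{2p}\cdot\mu_n^{-p}\log\frac{\sig_n(y)^2}{\sig_n(x)^2}\qquad\text{for some }\xi_n\in[x,y].
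\]
By \eqref{laplace}, the second factor tends to $v_+(x)^p-v_+(y)^p\in[0,1]$. Let $n\to\infty$, and then let $x,y\to X$. We find that $v(X+)$ is finite and
\begin{equation}\label{jump}
v_+(X-)^p-v_+(X+)^p=\frac{2p}{X}\bigl(v(X-)-v(X+)\bigr).
\end{equation}

\medskip
\noindent\emph{Step 3: identification of $v$.} We show by induction that
\begin{equation}\label{ind}
P(x_k)=0,\qquad v(x_k+)=\delta_k.
\end{equation}
The case $k=0$ is contained in Step 1. Assume \eqref{ind}. Then $v\le\delta_k$ to the right of $x_k$. By \eqref{P} and \eqref{xk}, for $x\in(x_k,x_{k+1})$,
\[
P(x)\ge\int_{x_k}^x(2-\delta_k^{p-1}y)\,dy=\tfrac12\delta_k^{p-1}(x-x_k)(x_{k+1}-x)>0.
\]
By Step 1, $v\equiv\delta_k$ on this interval, and so the first inequality is an equality. This gives the two asserted limits, and also $P(x_{k+1})=0$.

Let $d=v(x_{k+1}+)\le\delta_k$. If $d=\delta_k$, the right derivative of $P$ at $x_{k+1}$ would be $2-x_{k+1}\delta_k^{p-1}=-a_k<0$, contradicting $P\ge0$. Hence $d<\delta_k$. By \eqref{jump} and \eqref{chord}, the numbers $d$, $\delta_{k+1}$ and $\delta_k$ all solve
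\[
\delta_k^p-t_+^p=\frac{2p}{x_{k+1}}(\delta_k-t).
\]
The function $t_+^p$ is convex, and strictly convex on $[\delta_{k+1},\delta_k]$, so this equation has no solution other than $\delta_{k+1}$ and $\delta_k$. Therefore $d=\delta_{k+1}$, which completes the induction.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $k\ge1$. Let $c_k=2/\delta_k^{p-1}$ be the midpoint of $(x_k,x_{k+1})$, and define
\[
r_{k,n}=\sig_n(c_k),\qquad\text{that is,}\qquad E_n(r_{k,n})=c_k.
\]
Proposition \ref{prop} gives
\[
\frac{\mu_{k,n}}{\mu_n}=v_n(c_k)\to\delta_k,\qquad \phi_n(r_{k,n})=v_n(c_k)^{p-1}P_n(c_k)\to\frac{a_k^2}2.
\]
Put $\alpha_n=r_{k,n}/\ga_{k,n}=\phi_n(r_{k,n})^{1/2}$. By \eqref{scaled},
\[
\alpha_n\to a_k/\sqrt2,\qquad z_{k,n}(\alpha_n)=0,\qquad -\alpha_nz_{k,n}'(\alpha_n)\to2.
\]
These limits are the Cauchy data of $z_k$ at $a_k/\sqrt2$. The equation in \eqref{scaled} is regular for $r>0$, and its nonlinearity tends to $e^z$ locally uniformly by Lemma \ref{lem:f}(i). Continuous dependence on the data and on the right-hand side gives $z_{k,n}\to z_k$ in $C^1_{\rm loc}((0,\infty))$. The equation then gives convergence in $C^2_{\rm loc}((0,\infty))$.

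Choose $R_n\to\infty$ with $R_n\le\mu_n$ and
\begin{equation}\label{window}
R_n\|z_{k,n}-z_k\|_{C^2([1/R_n,R_n])}\to0,
\end{equation}
and set $\bar\rho_{k,n}=\ga_{k,n}/R_n$ and $\rho_{k,n}=\ga_{k,n}R_n$. Then $\bar\rho_{k,n}/r_{k,n}\to0$ and $r_{k,n}/\rho_{k,n}\to0$. On $[1/R_n,R_n]$ we have $z_{k,n}=O(\log\mu_n)$, so $u_n/\mu_n\to\delta_k$ uniformly on $[\bar\rho_{k,n},\rho_{k,n}]$. By \eqref{inside}, $\rho_{k,n}<1$, and hence $\ga_{k,n}\to0$. This proves (ii) and all of (i) except $\rho_{k-1,n}/\bar\rho_{k,n}\to0$.

By \eqref{flux}, $-rz_k'$ tends to $2-a_k$ at $0$ and to $2+a_k$ at $\infty$. So \eqref{scaled}, \eqref{window} and \eqref{xk} give
\begin{equation}\label{ends}
E_n(\bar\rho_{k,n})\to x_k,\qquad E_n(\rho_{k,n})\to x_{k+1}.
\end{equation}
The second limit also holds for $k=0$, by Theorem \ref{thm1}. This proves \eqref{en1}. The first limit in \eqref{en2} follows since $u_n\le\mu_n$. The second follows since $u_n/\mu_n\to\delta_k$ uniformly on $[\bar\rho_{k,n},\rho_{k,n}]$.

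Finally, $\rho_{k-1,n}<\bar\rho_{k,n}$ for large $n$, because $u_n$ decreases and $\delta_{k-1}>\delta_k$. By \eqref{green} and \eqref{ends},
\[
\bigl(x_k+o(1)\bigr)\log\frac{\bar\rho_{k,n}}{\rho_{k-1,n}}=p\mu_n^p\bigl(\delta_{k-1}-\delta_k+o(1)\bigr)\to\infty.\qedhere
\]
\end{proof}

We now return to the original $f$ and $u_n$. For them \eqref{green} holds on $(0,1]$, and $E_n$ is nondecreasing.

\begin{proof}[Proof of Theorem \ref{thm3}]
If $u_n(r_n)/\mu_n\to0$, then for each $k$ we have $r_n>\rho_{k,n}$ for large $n$. By \eqref{en2}, the integral in \eqref{div} has lower limit at least $2(a_1+\dots+a_k)$, and it is at most $E_n(r_n)$. Since $\sum a_k=\infty$, \eqref{div} follows.

For every $k\ge0$ we have $\phi_n(r_{k,n})\to a_k^2/2$ and $u_n(r_{k,n})/\mu_n\to\delta_k$. Taking logarithms and using Lemma \ref{lem:f}(ii), we get
\begin{equation}\label{a}
\mu_n^{-p}\log(\la_nr_{k,n}^2)\to-\delta_k^p.
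\end{equation}
For $k\ge1$, \eqref{green} with $u_n(1)=0$ and $E_n(r_{k,n})=2\delta_k^{1-p}$ gives
\begin{equation}\label{b}
p\mu_n^{p-1}u_n(r)\ge2\delta_k^{1-p}\log\frac1r\qquad(r_{k,n}\le r\le1).
\end{equation}
At $r=r_{k,n}$ this yields $0\le\mu_n^{-p}\log(1/r_{k,n}^2)\le p\delta_k^p+o(1)$. Adding \eqref{a}, we obtain
\[
-\delta_k^p+o(1)\le\mu_n^{-p}\log\la_n\le(p-1)\delta_k^p+o(1).
\]
Since $\delta_k\to0$ as $k\to\infty$, the first limit in \eqref{loc} follows. Then \eqref{a} gives the second.

In particular $r_{k,n}\to0$, so \eqref{b} applies to any fixed $r\in(0,1)$ for large $n$. Letting $n\to\infty$ and then $k\to\infty$ gives $p\mu_n^{p-1}u_n(r)\to\infty$. The case $r=0$ is trivial.
\end{proof}

\section{Oscillation of the solutions}\label{sec:osc}
The estimates on the height of the graph in \cite[Theorem 5.1(iii)]{N1} now take only a few lines.

\begin{theorem}\label{thm:osc}
Let $p>2$ and $k\ge0$. Put $I_{0,n}=[r_{0,n},\rho_{0,n}]$, and $I_{k,n}=[\bar\rho_{k,n},\rho_{k,n}]$ for $k\ge1$.
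\begin{enumerate}
\item[(i)] If $r_n\in I_{k,n}$, then $u_n(r_n)^p/\log(1/r_n)\to2$.
\item[(ii)] If $r_n\in[\rho_{k,n},\bar\rho_{k+1,n}]$ and $u_n(r_n)/\mu_n\to\delta\in[\delta_{k+1},\delta_k]$, then
\[
\frac{u_n(r_n)^p}{\log(1/r_n)}\to\beta_k(\delta):=\frac{2(2+a_k)(\delta/\delta_k)^p}{2+a_k-2p(1-\delta/\delta_k)}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
On $I_{k,n}$ the function $E_n$ is bounded below by a positive constant. This follows from \eqref{ends} if $k\ge1$, and from $E_n(r_{0,n})\to2$ (see \eqref{scaled}) if $k=0$. Since $u_n$ varies by $o(\mu_n)$ on $I_{k,n}$, \eqref{green} shows that $\log r$ varies by $o(\mu_n^p)$ there. By \eqref{loc}, $\mu_n^{-p}\log(1/r)\to\delta_k^p/2$ uniformly on $I_{k,n}$, which proves (i).

On $[\rho_{k,n},\bar\rho_{k+1,n}]$ we have $E_n\to x_{k+1}$ uniformly. So \eqref{green} gives
\[
\mu_n^{-p}\log\frac1{r_n}\to\frac{\delta_k^p}2-\frac{p(\delta_k-\delta)}{x_{k+1}}.
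\]
By \eqref{chord}, the right-hand side is at least $\delta_{k+1}^p/2>0$. Dividing $\delta^p$ by it proves (ii).
\end{proof}

By \eqref{chord} and the strict convexity of $t^p$, we have $\beta_k<2$ on $(\delta_{k+1},\delta_k)$. Thus $u_n(r)^p/\log(1/r)$ returns to $2+o(1)$ at every bubble and falls below this level between any two consecutive ones.

\end{document}
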